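\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\WW}{\mathcal W}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tadd}{T_{\mathrm{add}}}
\newcommand{\Tmult}{T_{\mathrm{mult}}}
\newcommand{\Trcf}{T_{\mathrm{rcf}}}
\newcommand{\Tpow}{T_{\mathrm{pow}}}
\newcommand{\Tint}{T_{\mathrm{int}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Dadd}{\Delta_{\mathrm{add}}}
\newcommand{\Dmult}{\Delta_{\mathrm{mult}}}
\newcommand{\Dcomm}{\Delta_{\mathrm{comm}}}

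\title{Combining decision procedures over linear arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of combining decision procedures for theories
whose common part is linear arithmetic, with both addition and order.
Such a combination can be undecidable even when its components are
decidable. We give a condition, to be checked on each component
separately, under which the universal fragment of the union is
decidable.

Let $\Trcf$ be the theory of the reals as an ordered field, and let
$\Tint$ be the linear theory of the reals with predicates for the
integers and the rationals. We show that both meet the condition. Thus
an algorithm determines whether a statement of nonlinear mixed
integer--real arithmetic, with no bounds on its variables, can be proved
by any finite exchange of linear lemmas between complete procedures for
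the two theories. Without the predicate for the rationals, this problem
is coNEXP-complete. We also show that it is decidable whether two
semialgebraic sets can be separated by a linear formula. Finally, we
answer a question of Avigad and Friedman by showing that refutability
without case splits in their theory $T[\QQ]$ is decidable.
\end{abstract}

\section{Introduction}

The inequalities that arise in mathematical proofs and in verification
conditions often involve products, and they often mix real variables
with integer ones. Either feature can be handled alone. Tarski's
procedure \cite{tarski} decides the theory of the reals as an ordered
field, and the linear theory of the reals with a predicate for the
integers is decidable as well \cite{weispfenning}. When both features
are present, Matiyasevich's theorem \cite{matiyasevich} rules out an
algorithm for truth, even for universal statements.

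One can still let the two procedures cooperate. To verify
\[
x \in \ZZ \land y \in \ZZ \land xy = 2x + 3y + 1 \rightarrow x \leq 10,
\]
the real procedure can derive $|x-3| \leq 3 \lor |y-2| \leq 3$, the
integer procedure can turn this into fourteen cases, and the real
procedure can dispose of each. Branch-and-bound methods for nonlinear
integer arithmetic work in this way \cite{kremer}. But there are
infinitely many linear lemmas that the procedures might exchange. When a
search does not terminate, one would like to know whether a better
choice of lemmas would have succeeded. We will show that this can be
decided.

The question belongs to the general study of combined theories. The
method of Nelson and Oppen \cite{nelson:oppen} applies to theories that
share only equality. It has been extended to shared theories that are
locally finite \cite{ghilardi} or Noetherian \cite{gnz}, such as the
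theory of unordered abelian groups \cite{nrr}. These hypotheses ensure
that the exchange of information comes to an end. They fail for ordered
linear arithmetic, as the sequence $x > 1, x > 2, \ldots$ shows.

Avigad and Friedman \cite{af} treated a case in which the exchange need
not end. They combined the additive and multiplicative fragments of the
theory of the reals, which share the ordering and multiplication by
constants, and proved that the universal fragment of the union is
decidable. Their argument concerns that particular pair of theories,
whose union lies inside the decidable theory of real closed fields. They
proposed the further study of combinations with substantial overlap, and
named mixed domains involving $\ZZ$, $\QQ$, and $\RR$ as a challenge.

Our main result is a combination theorem for theories that share all of
linear arithmetic. As in the Nelson--Oppen theorem, the hypothesis is
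imposed on each component separately, and the components need not lie
inside a common decidable theory. We do not know of an earlier theorem
of this kind for this overlap. Its principal application is a theory
$\Tmix$ that contains the full theory of real closed fields and the full
theory of mixed linear arithmetic, and has a decidable universal
fragment. The closest earlier decidability results for nonlinear mixed
arithmetic assume convexity \cite{kp}, allow only one variable
\cite{passmore}, or axiomatize multiplication weakly \cite{kkz}.

The theory $\Tmix$ is necessarily incomplete. In particular, it does not
contain the axiom that the integers are closed under multiplication,
although any finite number of instances can be added to a problem as
hypotheses. Adding the axiom itself leads to the Diophantine problem for
discretely ordered rings (see \cite{jerabek}), which we do not address.

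We take from \cite{af} the idea of describing types in the shared
language by real parameters, and then asking whether a semialgebraic set
has a point whose coordinates are suitably irrational. There the
parameters are ratios of two variables. Here they are sequences of
limiting directions in arbitrary dimension, of a kind familiar from the
classification of orderings on $\QQ^n$ \cite{robbiano} and from the
higher-order tangents of \cite{cabrer:mundici}. Our treatment of
unbounded sets is related to the asymptotic flats of Peterzil and
Starchenko \cite{ps}.

In Section~\ref{sharing:section}, we define the theories and reduce the
combination problem to a question about types. In
Section~\ref{types:section}, we describe these types, and in
Section~\ref{decidability:section}, we prove the combination theorem. In
Section~\ref{admissible:section}, we verify its hypothesis for the real
field, for the real field with the powers of two, and for mixed linear
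arithmetic. Sections~\ref{examples:section} and
\ref{complexity:section} concern the strength and the complexity of
$\Tmix$. In Section~\ref{splits:section}, we answer the question about
case splits left open in \cite[Section 12]{af}, and
Section~\ref{conclusions:section} lists some remaining questions.

\section{Theories that share linear arithmetic}
\label{sharing:section}

Throughout, $F$ is either $\QQ$ or the field $\AAA$ of real algebraic
numbers. As in \cite{af}, $\Tadd[F]$ denotes the theory of the reals in
the language with symbols $0, 1, +, -, <$ and a symbol for the function
$x \mapsto ax$ for each $a \in F$. It is decidable and has quantifier
elimination, and its models are the ordered $F$-vector spaces with a
positive element $1$. A \emph{linear formula} is a quantifier-free
formula in this language, and a \emph{linear type} is a complete type
over $\Tadd[F]$.

We will consider three extensions of $\Tadd[F]$. Each is the complete
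theory of the reals in a larger language:
\begin{itemize}
\item $\Trcf[F]$ has multiplication;
\item $\Tpow[F]$ has multiplication and a predicate for
  $2^\ZZ = \{ 2^k \mid k \in \ZZ \}$;
\item $\Tint[F]$ has predicates $Z$ and $Q$ for $\ZZ$ and $\QQ$, but no
  multiplication.
\end{itemize}
We set $\Tmix[F] = \Trcf[F] \cup \Tint[F]$. Unless we say otherwise,
\emph{semialgebraic} means definable in the real field without
parameters, and a semialgebraic set is given to an algorithm by a
formula. All languages are assumed to be computable.

Say that $T_1, \ldots, T_r$ \emph{share linear arithmetic} if each
extends $\Tadd[F]$ and the symbols common to any two of them are exactly
those of $\Tadd[F]$. By passing to disjunctive normal form and naming
subterms with new variables, one reduces the universal fragment of
$T_1 \cup \ldots \cup T_r$ to the problem of refuting conjunctions
$\psi_1 \land \ldots \land \psi_r$, where $\psi_i$ is a quantifier-free
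formula in the language of $T_i$. For these there is a standard
criterion.

\begin{proposition}
\label{joint:prop}
Suppose $T_1, \ldots, T_r$ share linear arithmetic, and let
$\psi_1(\vec x), \ldots, \psi_r(\vec x)$ be as above. The following are
equivalent:
\begin{enumerate}
\item $T_1 \cup \ldots \cup T_r$ refutes
  $\psi_1 \land \ldots \land \psi_r$.
\item No linear type $\Gamma(\vec x)$ is consistent with each of the
  sets $T_i \cup \{ \psi_i \}$.
\item There are linear formulas $\theta_i(\vec x)$ such that $T_i$
  proves $\psi_i \rightarrow \theta_i$ for each $i$, and $\Tadd[F]$
  refutes $\theta_1 \land \ldots \land \theta_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly 3 implies 1. If we treat $\vec x$ as constants, a linear type is
a complete theory in the common language. So 1 implies 2, by repeated
use of Robinson's joint consistency theorem.

Suppose 3 fails. Then the linear consequences of all the sets
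$T_i \cup \{ \psi_i \}$ are jointly consistent with $\Tadd[F]$, and
extend to a linear type $\Gamma$. If $\Gamma$ were inconsistent with
$T_i \cup \{ \psi_i \}$, then by compactness the negation of a member of
$\Gamma$ would be among these consequences. So 2 fails.
\end{proof}

Decidability of the components is not enough to make the criterion
effective.

\begin{proposition}
There is a complete decidable theory $T$ that shares linear arithmetic
with $\Trcf[\QQ]$, such that the universal fragment of
$T \cup \Trcf[\QQ]$ is undecidable.
\end{proposition}

\begin{proof}
Let $p_e$ be the $e$th prime. Let $c_e = \sqrt{p_e} + 2^{-t}$ if the
$e$th Turing machine halts at step $t$, and let $c_e = \sqrt{p_e}$ if it
never halts. Let $T$ be the linear theory of the reals with constants
for these numbers. The numbers $1, c_1, c_2, \ldots$ are uniformly
computable and linearly independent over $\QQ$. So the sign of any
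rational combination of them can be computed, and $T$ is decidable by
quantifier elimination. But $T \cup \Trcf[\QQ]$ proves $c_e^2 \neq p_e$
if and only if the $e$th machine halts.
\end{proof}

\section{Linear types}
\label{types:section}

Fix variables $x_1, \ldots, x_n$, and write $x_0$ for the constant $1$.
Let $V = F^{n+1}$, with standard basis $e_0, \ldots, e_n$, and for
$m \in V$ let $m \cdot x = \sum_{i=0}^n m_i x_i$. A linear type is
determined by the signs it gives to the terms $m \cdot x$. Such a term
is \emph{finite} in a type if the type bounds its absolute value by an
integer, and \emph{infinite} otherwise.

A \emph{chain} $\WW$ is a sequence of $F$-subspaces
\[
V = W_0 \supsetneq W_1 \supsetneq \ldots \supsetneq W_k,
\qquad e_0 \notin W_k.
\]
The \emph{level} of a vector $m \notin W_k$ is the $i$ such that
$m \in W_i \setminus W_{i+1}$. We always write $\ell$ for the level of
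$e_0$. For each $i < k$, choose vectors $m_{i1}, \ldots, m_{id_i}$ that
represent a basis of $W_i / W_{i+1}$, by a fixed algorithm whose output
depends only on the subspaces. Then a vector $u_i \in \RR^{d_i}$
determines an $F$-linear map from $W_i$ to $\RR$ that vanishes on
$W_{i+1}$ and sends $m_{ij}$ to $u_{ij}$. We denote this map by $u_i$ as
well.

A \emph{direction} for $\WW$ is a sequence $u = (u_0, \ldots, u_{k-1})$
of unit vectors $u_i \in \RR^{d_i}$ with $u_\ell(e_0) > 0$. It is
\emph{free} if, for each $i$, the entries of $u_i$ are linearly
independent over $F$. This means that the kernel of $u_i$ is exactly
$W_{i+1}$. Given a free direction, assign signs as follows:
\begin{equation}
\label{sign:eq}
m \cdot x = 0 \mbox{ if } m \in W_k; \qquad
m \cdot x \mbox{ has the sign of } u_i(m) \mbox{ if $m$ has level } i.
\end{equation}

\begin{lemma}
\label{chain:lemma}
Rule (\ref{sign:eq}) defines a linear type $\Gamma(\WW,u)$, in which
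$m \cdot x$ is finite exactly when $m \in W_\ell$. Every linear type is
of this form for a unique chain $\WW$ and a unique free direction $u$.
\end{lemma}

\begin{proof}
The rule makes $V / W_k$ an ordered $F$-vector space in which $e_0$ is
positive, and $\Gamma(\WW,u)$ is the type of $e_1, \ldots, e_n$ there.
The convex subgroups are the spaces $W_i / W_k$, and $W_\ell / W_k$ is
the smallest one containing $e_0$.

Conversely, given a type, let $W$ be the space of those $m$ for which
the type contains $m \cdot x = 0$. The type orders $V / W$. Since $F$ is
archimedean, the convex subgroups of $V / W$ are subspaces, and so they
form a finite chain. Each successive quotient is archimedean. By
H\"older's theorem it has an order-preserving additive embedding in
$\RR$, unique up to a positive factor. The embedding is $F$-linear
because $\QQ$ is dense in $F$, and the factor is fixed by requiring a
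unit vector.
\end{proof}

The next step is to approximate a type by sets of real points. For
$\eps > 0$, let $N(\WW,u,\eps)$ be the set of $x \in \RR^n$ such that
$m \cdot x = 0$ for all $m \in W_k$, and such that there are
$\lambda_0, \ldots, \lambda_{k-1} > 0$ with
\[
|m_{ij} \cdot x - \lambda_i u_{ij}| \leq \eps \lambda_i
\quad (i < k, \; j \leq d_i),
\qquad
\lambda_{i+1} \leq \eps \lambda_i \quad (i < k-1).
\]
These sets shrink as $\eps$ decreases. For a fixed chain, the relation
$x \in N(\WW,u,\eps)$ is semialgebraic in $x$, $u$, and $\eps$.

\begin{lemma}
\label{nbhd:lemma}
Let $u$ be free, and let $\Gamma = \Gamma(\WW,u)$.
\begin{enumerate}
\item Each formula in $\Gamma$ holds throughout $N(\WW,u,\eps)$ for all
  small enough $\eps$.
\item For each $\eps > 0$, some formula in $\Gamma$ defines a subset of
  $N(\WW,u,\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ has level $i$, then modulo $W_k$ it is a combination of the
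vectors $m_{i'j}$ with $i' \geq i$. So on $N(\WW,u,\eps)$ we have
$m \cdot x = \lambda_i (u_i(m) + O(\eps))$, uniformly in $x$. Since
$u_i(m) \neq 0$, the sign of $m \cdot x$ agrees with (\ref{sign:eq})
when $\eps$ is small. This proves the first claim.

For the second, we may take $\eps$ to be rational. Choose rationals
$q_{ij}$ with $|q_{ij} - u_{ij}| < \eps/4$. Choose $\mu_i \in W_i$ with
$u_i(\mu_i)$ so close to $1$ that
$|u_{ij} - q_{ij} u_i(\mu_i)| < (\eps/2) u_i(\mu_i)$ for all $j$. Let
$\lambda_i$ be the term $\mu_i \cdot x$. By (\ref{sign:eq}), the type
contains
\[
\lambda_i > 0, \qquad \lambda_{i+1} < \eps \lambda_i, \qquad
|m_{ij} \cdot x - q_{ij} \lambda_i| < (\eps/2) \lambda_i,
\]
as well as the equations $m \cdot x = 0$ for $m$ in a basis of $W_k$.
The conjunction of these formulas is as required.
\end{proof}

\section{Decidability}
\label{decidability:section}

A linear type thus consists of a chain, which is a finite object, and a
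free direction, which is a tuple of reals. Freeness is not a
semialgebraic condition. Nonetheless, one can decide whether a
semialgebraic set of directions has a free member.

Call a linear subspace $S$ of $\RR^d$ a \emph{local span} of a set
$Y \subseteq \RR^d$ if there is an open ball $B$ meeting $Y$ such that,
for every open ball $B' \subseteq B$ meeting $Y$, the span of
$Y \cap B'$ is $S$.

\begin{lemma}
\label{span:lemma}
Let $Y \subseteq \RR^d$ be semialgebraic.
\begin{enumerate}
\item $Y$ has finitely many local spans. The matrices of the orthogonal
  projections onto them have real algebraic entries, and can be
  computed.
\item $Y$ is contained in the union of its local spans.
\item A countable family of linear hyperplanes covers $Y$ if and only if
  each local span of $Y$ is contained in a member of the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Every local span is the span of $Y \cap B'$ for a ball $B'$ with
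rational center and radius, so there are only countably many. The
statement that a matrix is the orthogonal projection onto a local span
of $Y$ can be written in the language of ordered fields. A countable
semialgebraic set is finite, and its points are algebraic and can be
computed by Tarski's procedure. This proves the first claim.

Inside any open ball meeting $Y$, choose an open ball $B$ meeting $Y$
for which the span of $Y \cap B$ has least dimension. This span is a
local span. So the union of the local spans contains a dense subset of
$Y$. As the union is closed, it contains $Y$.

The ``if'' direction of the third claim now follows. For the converse,
let $B$ witness that $S$ is a local span, and let $Y' = Y \cap B$. The
set $\overline{Y'} \setminus Y'$ has smaller dimension than $Y'$, and so
does its closure \cite[Chapter 4]{vdd:tame}. Hence there is an open ball
$B'' \subseteq B$ that meets $Y'$ and misses
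$\overline{Y'} \setminus Y'$. Then $Y \cap B''$ is closed in $B''$, and
so it is locally compact. By the Baire category theorem, one of the
hyperplanes contains $Y \cap B'$ for some open ball $B' \subseteq B''$
meeting $Y$. That hyperplane contains $S$.
\end{proof}

\begin{corollary}
\label{free:cor}
Given a semialgebraic set
$Y \subseteq \RR^{d_0} \times \ldots \times \RR^{d_{k-1}}$, one can
decide whether it has a point $(u_0, \ldots, u_{k-1})$ such that the
entries of each $u_i$ are linearly independent over $F$.
\end{corollary}

\begin{proof}
Such a point exists unless $Y$ is covered by the hyperplanes $a^\perp$,
where $a$ is a nonzero vector over $F$ supported on one of the $k$
blocks. By Lemma~\ref{span:lemma}, it suffices to decide, for the
projection $P$ onto each local span, whether $Pa = 0$ has a solution of
this form. This is a homogeneous linear system with algebraic
coefficients. If $F = \AAA$, use Gaussian elimination. If $F = \QQ$,
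first expand the coefficients in a $\QQ$-basis of the number field they
generate, to obtain an equivalent rational system.
\end{proof}

A \emph{cell} is a pair $(\WW,Y)$, where $\WW$ is a chain and $Y$ is a
semialgebraic set of directions for $\WW$. We identify it with the set
of types $\Gamma(\WW,u)$ such that $u \in Y$ is free.

\begin{definition}
\label{admissible:def}
A theory $T$ extending $\Tadd[F]$ is \emph{admissible} if the following
hold:
\begin{enumerate}
\item Its universal consequences are recursively enumerable.
\item There is an algorithm that, given a quantifier-free formula
  $\ph(\vec x)$, finds a quantifier-free $\psi(\vec x, \vec y)$ such
  that $T$ proves $\ph \leftrightarrow \exists \vec y \, \psi$. Given,
  in addition, any list $\vec z$ of variables that includes $\vec x$ and
  $\vec y$, the algorithm enumerates a set of cells whose union is the
  set of linear types $\Gamma(\vec z)$ consistent with
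  $T \cup \{ \psi \}$.
\end{enumerate}
\end{definition}

The enumeration in the second clause may be infinite.

\begin{theorem}
\label{combination:thm}
If $T_1, \ldots, T_r$ are admissible and share linear arithmetic, then
the universal fragment of $T_1 \cup \ldots \cup T_r$ is decidable.
\end{theorem}

\begin{proof}
We have to decide whether the union refutes
$\ph_1 \land \ldots \land \ph_r$, where $\ph_i$ is quantifier-free in
the language of $T_i$. Replace each $\ph_i$ by the formula $\psi_i$ of
Definition~\ref{admissible:def}, using fresh variables for each $i$.
This does not affect refutability. Let $\vec z$ list all the variables,
and run two searches in parallel.

The first looks for linear formulas $\theta_i$ as in clause 3 of
Proposition~\ref{joint:prop}. This is possible because the universal
consequences of each $T_i$ can be enumerated. It succeeds if and only if
the conjunction is refutable.

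The second enumerates the cells for each $\psi_i$. It looks for cells
$(\WW,Y_1), \ldots, (\WW,Y_r)$, one from each list and all with the same
chain, such that $Y_1 \cap \ldots \cap Y_r$ contains a free direction.
The last condition can be tested by Corollary~\ref{free:cor}. Since a
type determines its chain and direction, this search succeeds if and
only if some linear type is consistent with every
$T_i \cup \{ \psi_i \}$.

By Proposition~\ref{joint:prop}, exactly one of the searches succeeds.
\end{proof}

Note that the procedure never asks whether a semialgebraic set has a
rational point. Linear dependences are guessed as part of the chain, and
only independence has to be verified.

\section{Admissible theories of the reals and the integers}
\label{admissible:section}

We begin with the nonlinear theories. Van den Dries \cite{vdd:powers}
showed that the theory of the real field with a predicate for $2^\ZZ$ is
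decidable. He also showed that it eliminates quantifiers once one adds
predicates for the groups $2^{j\ZZ}$ and a symbol for the function that
rounds a positive number down to a power of two.

\begin{theorem}
\label{rcf:thm}
$\Trcf[F]$ and $\Tpow[F]$ are admissible.
\end{theorem}

\begin{proof}
Both theories are decidable. Take $\psi$ to be $\ph$. Since each is the
complete theory of a structure on the reals, a type $\Gamma(\vec z)$ is
consistent with $\ph$ if and only if every formula in $\Gamma$ has a
real solution satisfying $\ph$. By Lemma~\ref{nbhd:lemma}, this holds of
$\Gamma(\WW,u)$ if and only if $u$ belongs to the set of directions
\[
Y_\WW = \{ u \mid \forall \eps > 0 \; \exists \vec z \;
(\ph \land \vec z \in N(\WW,u,\eps)) \}.
\]
For $\Trcf[F]$ this set is semialgebraic, and we list $(\WW,Y_\WW)$ for
every chain $\WW$.

For $\Tpow[F]$, we claim that $Y_\WW$ has a definition of the form
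$\exists \vec w \in 2^\ZZ \; \chi(u, \vec w)$, with $\chi$
semialgebraic. To see this, eliminate quantifiers. The rounded value of
a positive $t$ is the unique $w \in 2^\ZZ$ with $w \leq t < 2w$. A
positive $t$ is in $2^{j\ZZ}$ if and only if $t = w^j$ for some
$w \in 2^\ZZ$, and it is outside that group if and only if
$w^j < t < 2^j w^j$ for some $w \in 2^\ZZ$. This proves the claim. Such
a definition can be found by search, as the theory is decidable.
Substituting all tuples of powers of two for $\vec w$ exhibits $Y_\WW$
as an enumerable union of semialgebraic sets.
\end{proof}

For $\Tint[F]$ we use Khinchin's flatness theorem
\cite[Chapter VII]{barvinok}. It provides a constant $\omega(s)$ such
that every convex body in $\RR^s$ without integer points admits a
nonzero integer linear form whose values on the body lie in an interval
of length $\omega(s)$.

\begin{lemma}
\label{flat:lemma}
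Let $C \subseteq \RR^s$ be convex, with nonempty interior. If no nonzero
rational linear form is bounded on $C$, then $C$ contains an integer
point.
\end{lemma}

\begin{proof}
Suppose $C$ has no integer point. Exhaust its interior by an increasing
sequence of convex bodies, all containing a fixed ball. The forms that
the flatness theorem gives for these bodies vary by at most $\omega(s)$
on that ball, so there are only finitely many of them. One of them
occurs infinitely often, and it is bounded on $C$.
\end{proof}

Now fix sets $I \subseteq J$ and $K$ of indices, with $0 \in I$, and let
$\delta(\vec z)$ be the formula
\[
\bigwedge_{i \in I} Z(z_i) \land \bigwedge_{i \in J} Q(z_i) \land
\bigwedge_{i \in K} \lnot Q(z_i),
\]
where $z_0$ is $1$. Let $V_I$ be the span of the $e_i$ with $i \in I$,
and similarly for $V_J$. Call a chain \emph{integral} for $\delta$ if
the following hold:
\begin{enumerate}
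\item[(i)] For every integer vector $m \in W_\ell \cap V_I$, there is a
  $c \in \ZZ$ with $m - c e_0 \in W_k$.
\item[(ii)] $W_k \cap V_J$ is spanned by rational vectors.
\item[(iii)] There is no $i \in K$ and rational $m \in V_J$ with
  $e_i - m \in W_k$.
\end{enumerate}
These conditions can be decided by linear algebra. For (i), it is enough
to check a basis of the lattice of integer vectors in $W_\ell \cap V_I$.

Let $T_0$ be the recursively axiomatized subtheory of $\Tint[F]$ that
adds the following to $\Tadd[F]$:
\begin{itemize}
\item $Z$ is a subgroup with least positive element $1$, and every $x$
  lies in $[z, z+1)$ for some $z$ in $Z$;
\item $Q$ is a $\QQ$-subspace containing $Z$;
\item if $a_1, \ldots, a_s \in F$ are linearly independent over $\QQ$,
  and $\sum_j a_j y_j = 0$ with all $y_j$ in $Q$, then all $y_j$ are $0$.
\end{itemize}

\begin{lemma}
\label{integral:lemma}
For $\Gamma = \Gamma(\WW,u)$, the following are equivalent:
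\begin{enumerate}
\item $\Gamma$ is consistent with $\Tint[F] \cup \{ \delta \}$.
\item $\Gamma$ is consistent with $T_0 \cup \{ \delta \}$.
\item $\WW$ is integral for $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly 1 implies 2. Assume 2. In a model of $T_0$, a finite element of
$Z$ is a standard integer, which gives (i). Any $m \in W_k \cap V_J$ can
be written $\sum_j a_j m_j$, where the $m_j \in V_J$ are rational and
the $a_j$ are linearly independent over $\QQ$. By the last axiom, each
$m_j$ is in $W_k$, which gives (ii). Condition (iii) holds because $Q$
is a $\QQ$-subspace.

Now assume 3. By compactness, it suffices to show that every formula in
$\Gamma$ has a real solution satisfying $\delta$.

\emph{Step 1: the integer variables.} The integer linear forms in the
variables $z_i$, $i \in I \setminus \{0\}$, that are finite in $\Gamma$
make up a direct summand of the lattice of all such forms. So after a
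unimodular change of these variables, we can list them as
$\vec c, \vec y$, where the $\vec c$ are finite and every nonzero
rational form in $\vec y$ is infinite. By (i), $\Gamma$ assigns integer
values to $\vec c$. By (ii), the affine equations over $F$ that $\Gamma$
imposes on $\vec y$ are spanned by rational ones, and so they are all
trivial.

Hence any formula in the type of $\vec y$ follows from finitely many
strict inequalities in that type. These define a nonempty open
polyhedron in real space, on which no nonzero rational form is bounded.
It contains an integer point, by Lemma~\ref{flat:lemma}. Thus every
formula of $\Gamma$ in the variables indexed by $I$ has an integer
solution.

\emph{Step 2: the remaining variables.} Let $A \subseteq \RR^n$ be the
affine space defined by the equations $m \cdot z = 0$ for $m \in W_k$. A
given formula of $\Gamma$ holds on some set $P$ that is cut out of $A$
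by finitely many strict inequalities in $\Gamma$.

Call $i \in K$ \emph{determined} if $e_i - m \in W_k$ for some
$m \in V_J$. In that case write $m = m_1 + a_2 m_2 + \ldots + a_s m_s$,
where the $m_j \in V_J$ are rational and $1, a_2, \ldots, a_s$ are
linearly independent over $\QQ$. By (iii), some $m_j$ with $j \geq 2$ is
not in $W_k$. Add to the definition of $P$ the strict inequality that
$\Gamma$ contains for $m_j \cdot z$. After this is done for each
determined $i$, the coordinate $z_i$ is irrational at every point of $P$
whose $J$-coordinates are rational.

By Step 1, the projection of $P$ to the $I$-coordinates contains an
integer point $p$. By (ii), the projection $A_J$ of $A$ to the
$J$-coordinates is a rational affine space, and so is its fiber over
$p$. The projection of $P$ meets that fiber in a nonempty relatively
open set, which therefore contains a rational point $q$. If $i \in K$ is
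not determined, $z_i$ is nonconstant on the fiber of $A$ over $q$. So it
is rational only on a countable union of proper affine subspaces of that
fiber. Any point of $P$ over $q$ that avoids these subspaces satisfies
$\delta$.
\end{proof}

\begin{theorem}
\label{int:thm}
$\Tint[F]$ is admissible.
\end{theorem}

\begin{proof}
Given $\ph$, name each term $t$ that occurs as $Q(t)$ by a new variable.
For each atom $Z(t)$, introduce a new variable $z$, add the conjunct
$Z(z) \land z \leq t < z+1$, and replace the atom by $t = z$. Call the
result $\psi$. Then $T_0$ proves that $\ph$ is equivalent to
$\exists \vec y \, \psi$, where $\vec y$ are the new variables, and that
$\psi$ is equivalent to a disjunction of formulas $\theta \land \delta$
with $\theta$ linear and $\delta$ as above.

By Lemma~\ref{integral:lemma}, $T_0$ and $\Tint[F]$ refute the same
quantifier-free formulas. So the universal consequences of $\Tint[F]$
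are recursively enumerable. For each disjunct $\theta \land \delta$ and
each chain $\WW$ that is integral for $\delta$, list the cell $(\WW,Y)$,
where $Y$ is the set of directions for which rule (\ref{sign:eq}) makes
$\theta$ true. This is a boolean combination of sign conditions on
finitely many numbers $u_i(m)$, and so $Y$ is semialgebraic.
\end{proof}

Theorems~\ref{combination:thm}, \ref{rcf:thm}, and \ref{int:thm} yield
our main application.

\begin{theorem}
\label{mix:thm}
The universal fragment of $\Tmix[F]$ is decidable. So is the universal
fragment of $\Tpow[F] \cup \Tint[F]$.\qed
\end{theorem}

Since these theories have only infinite models, uninterpreted function
symbols can then be added by the Nelson--Oppen method.

Theorem~\ref{combination:thm} also applies to several copies of
$\Trcf[F]$, each with its own multiplication symbol. By clause 3 of
Proposition~\ref{joint:prop}, this has the following meaning.

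\begin{corollary}
\label{interpolant:cor}
Given semialgebraic sets $X_1, \ldots, X_r \subseteq \RR^n$ and a
quantifier-free formula $\psi(\vec x)$ in the language of $\Tint[F]$,
one can decide whether there are linear formulas $\theta_i$, with
$\theta_i$ true on $X_i$, such that
$\theta_1 \land \ldots \land \theta_r \land \psi$ has no real solution.
In particular, one can decide whether some linear formula is true on
$X_1$ and false on $X_2$.\qed
\end{corollary}

The last statement says that the existence of a linear interpolant
between nonlinear formulas is decidable. The first delimits methods like
incremental linearization \cite{cimatti}, which replace individual
nonlinear constraints by linear consequences: one can decide whether any
choice of such consequences leads to a refutation.

For richer theories of the reals, such as the theory of the exponential
field, we can say exactly what more is needed.

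\begin{theorem}
Let $T$ be the theory of an o-minimal expansion of the real field, in a
language with a symbol for each relation definable without parameters,
and suppose $T$ is decidable. Then the universal fragment of
$T \cup \Tint[\QQ]$ is decidable if and only if one can decide whether
given definable real numbers are linearly dependent over $\QQ$.
\end{theorem}

\begin{proof}
Suppose dependence is decidable. Repeat
Section~\ref{decidability:section} and the first part of the proof of
Theorem~\ref{rcf:thm}, with definable sets in place of semialgebraic
ones. The facts about countable sets and dimension used in
Lemma~\ref{span:lemma} hold in any o-minimal structure on the reals
\cite{vdd:tame}, and the projection matrices now have definable entries.
By hypothesis we can select a $\QQ$-basis for the span of these entries,
and we can find their coordinates in that basis by search. This is all
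that Corollary~\ref{free:cor} requires.

Conversely, given a definable $c \in \RR^n$, let $\ph_i$ say that all
coordinates of $z = tc + e_i/2$ are in $Z$, where $t$ is a variable and
$e_i$ is the $i$th standard basis vector. If the entries of $c$ are
independent, take $t$ infinite in a model of $T$. Then every nonzero
rational form in $z$ is infinite, so every $\ph_i$ is consistent with
$T \cup \Tint[\QQ]$, by Lemma~\ref{integral:lemma} and
Proposition~\ref{joint:prop}. Otherwise $m \cdot c = 0$ for a primitive
integer vector $m$. Some $m_i$ is odd, and then $\ph_i$ is refutable,
since it implies $m \cdot z = m_i/2$.
\end{proof}

\section{Examples}
\label{examples:section}

In this section and the next, we consider formulas without the predicate
$Q$. By introducing integer parts as in the proof of
Theorem~\ref{int:thm} and quantifying out the other variables, we can
put any satisfiability question for $\Tmix[F]$ in the form
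\begin{equation}
\label{standard:eq}
\vec z \in X \land Z(z_1) \land \ldots \land Z(z_n),
\end{equation}
where $X \subseteq \RR^n$ is semialgebraic. A \emph{slab} is a set
$\{ z \in \RR^n \mid |m \cdot z| \leq b \}$, where $m \in \ZZ^n$ is
nonzero and $b$ is an integer. The space $\RR^0$ has no slabs or
hyperplanes.

\begin{proposition}
\label{slab:prop}
Formula (\ref{standard:eq}) is consistent with $\Tmix[F]$ if and only
if, after a unimodular change of coordinates, there is a
$\vec c \in \ZZ^r$ with $0 \leq r \leq n$ such that the fiber
$X_{\vec c} \subseteq \RR^{n-r}$ is not covered by finitely many slabs
and affine hyperplanes defined over $F$.
\end{proposition}

\begin{proof}
Given a solution in a model, Step 1 of the proof of
Lemma~\ref{integral:lemma} provides coordinates $\vec c, \vec y$ in which
$\vec y$ avoids all such slabs and hyperplanes. A finite cover of
$X_{\vec c}$ would be provable in $\Trcf[F]$, so there is none.

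Conversely, if there is no finite cover, compactness gives a point
$\vec y$ of $X_{\vec c}$, in a model of $\Trcf[F]$, that avoids them
all. The linear type of $\vec c, \vec y$ has an integral chain. Now
apply Lemma~\ref{integral:lemma} and Proposition~\ref{joint:prop}.
\end{proof}

For example, $\Tmix[\AAA]$ proves that $x^2 = 2y^2$ has no solution in
positive integers, but $\Tmix[\QQ]$ does not. Neither theory proves that
$x^2 - 2y^2 = 3$ has no integer solution, although this is clear modulo
$8$, because the asymptotes of the hyperbola have irrational slope. On
the positive side, we have the following.

\begin{theorem}
Let $X \subseteq \RR^n$ be a semialgebraic set with no integer points.
\begin{enumerate}
\item If $X$ is bounded, then $\Tmix[\QQ]$ refutes (\ref{standard:eq}).
\item If $X$ is at positive distance from $\ZZ^n$, then $\Tmix[\QQ]$
  refutes (\ref{standard:eq}).
\item If $X$ is a finite union of convex semialgebraic sets, then
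  $\Tmix[\AAA]$ refutes (\ref{standard:eq}).
\end{enumerate}
\end{theorem}

\begin{proof}
In the third case we may treat the convex pieces separately. Suppose
(\ref{standard:eq}) is consistent, and let $X_{\vec c}$ be as in
Proposition~\ref{slab:prop}. Since $X$ has no integer points, $r < n$.
Then $X_{\vec c}$ is unbounded, which settles the first case. In the
third case the affine hull of $X_{\vec c}$ is defined over $\AAA$, and
so it is all of $\RR^{n-r}$. Hence $X_{\vec c}$ has interior, and
Lemma~\ref{flat:lemma} gives a contradiction.

In the second case, let $\Gamma(\WW,u)$ be the linear type of a point
$\vec y$ of $X_{\vec c}$, in a model of $\Trcf[\QQ]$, that avoids all
slabs. By Lemma~\ref{nbhd:lemma}, $X_{\vec c}$ meets every
$N(\WW,u,\eps)$. Choose a point $\gamma(\eps)$ in the intersection so
that $\gamma$ is semialgebraic with real parameters. By the same lemma,
$|m \cdot \gamma(\eps)| \to \infty$ as $\eps \to 0$ for every nonzero
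integer vector $m$. By Puiseux's theorem, there are a positive integer
$p$ and a vector $g$ of real polynomials with
$\gamma(t^{-p}) = g(t) + o(1)$ as $t \to \infty$. Each $m \cdot g$ is
nonconstant, and so
\[
\frac{1}{L} \int_0^L e^{2 \pi i \, m \cdot g(t)} \, dt \to 0
\quad \mbox{as } L \to \infty.
\]
By Weyl's criterion, $g$ is equidistributed modulo $\ZZ^{n-r}$. So
$X_{\vec c}$ comes arbitrarily close to integer points, a contradiction.
\end{proof}

The density statement behind the second clause is a case of the results
of \cite{ps}. The third clause shows that Theorem~\ref{mix:thm} contains
the decidability of integer feasibility for convex semialgebraic sets,
due to Khachiyan and Porkolab \cite{kp}, though not their time bounds.

\section{Complexity}
\label{complexity:section}

The proof of Theorem~\ref{combination:thm} gives no bound on running
time. For $\Tmix[\QQ]$ we can replace the two searches by a
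branch-and-bound procedure that computes the forms on which to branch.
Rational coefficients in the input are written in binary.

\begin{theorem}
\label{nexp:thm}
Consistency with $\Tmix[\QQ]$ of quantifier-free formulas without the
predicate $Q$ is NEXP-complete.
\end{theorem}

We use the following bounds from \cite[Chapters 13 and 14]{bpr}.
Consider formulas with a fixed number of quantifier blocks, $v$
variables, and $p$ polynomials of degree at most $d \geq 2$, whose
coefficients are integers of bit length at most $\tau$. One can
eliminate the quantifiers, and find a point in each connected component
of the set defined, in time polynomial in the length of the formula and
$(pd)^{\poly(v)}$. The coordinates of each point are given as
$g_j(\alpha)/g_0(\alpha)$, where $\alpha$ is a specified root of a
polynomial $f$. All output polynomials have degree at most
$d^{\poly(v)}$, and integer coefficients of bit length at most
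$(\tau + \log p) d^{\poly(v)}$. It matters below that the last bound is
linear in $\tau$.

\begin{lemma}
\label{cover:lemma}
Let $n \geq 1$, and let $X \subseteq \RR^n$ be defined by an existential
formula with at most $s$ variables, atoms, and connectives. Suppose its
polynomials have degree at most $2$ and integer coefficients of bit
length at most $\tau$. In time $\poly(\tau) 2^{\poly(s)}$, one can
decide whether finitely many slabs cover $X$ and, if so, find such slabs
given by integers of bit length at most $\tau 2^{\poly(s)}$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the spans of those tuples
$u_1, \ldots, u_n \in \RR^n$ that satisfy
\[
\exists b \; \forall \eps > 0 \; \exists z \in X \; \exists \vec\lambda
\; \Big( \big| z - \sum_i \lambda_i u_i \big|^2 \leq b \;\land\;
1 \leq \eps \lambda_n \;\land\;
\bigwedge_{i < n} \lambda_{i+1} \leq \eps \lambda_i \Big).
\]
We claim that, for nonzero integer vectors $m_1, \ldots, m_r$, the
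function $\min_j |m_j \cdot z|$ is bounded on $X$ if and only if the
hyperplanes $m_j^\perp$ cover $U$.

Suppose a point of $U$ avoids the hyperplanes, and take a corresponding
tuple. For each $j$ there is a least $i$ with $m_j \cdot u_i \neq 0$,
and the term $\lambda_i (m_j \cdot u_i)$ dominates $m_j \cdot z$ as
$\eps \to 0$. So the function is unbounded.

Conversely, take a sequence of points $z \in X$ along which every
$|m_j \cdot z|$ tends to infinity. Pass to a subsequence on which
$z/|z|$ converges to some $u_1$, and put $\lambda_1 = z \cdot u_1$. Then
$\lambda_1 \to \infty$, and the remainder $z - \lambda_1 u_1$ is
$o(\lambda_1)$ and orthogonal to $u_1$. Repeat with the remainder until
it has a bounded subsequence, which takes at most $n$ steps. Padding at
the front with zero vectors gives a tuple as in the definition of $U$.
No $m_j$ vanishes on its span, and so some point of the span avoids all
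the hyperplanes. This proves the claim.

By the claim and Lemma~\ref{span:lemma}, finitely many slabs cover $X$
if and only if $Pm = 0$ has a nonzero integer solution for the
projection $P$ onto each local span of $U$. In that case one solution
for each $P$ supplies the vectors $m_j$.

The set of these matrices $P$ is defined by a formula with a fixed
number of quantifier blocks, $\poly(s)$ variables, and $\poly(s)$
polynomials of bounded degree. Indeed, the range of $P$ is the span of
$U \cap B'$ if and only if $P$ fixes every point of $U \cap B'$ and the
columns of $P$ are combinations of $n$ such points. The quantifier
blocks of the $n$ copies of the definition of $U$ can be merged. So we
can compute the at most $2^{\poly(s)}$ matrices, with entries
$g_{ab}(\alpha)/g_0(\alpha)$, where the polynomials have degree at most
$2^{\poly(s)}$ and bit length at most $\tau 2^{\poly(s)}$.

Factor $f$ to find the minimal polynomial $h$ of $\alpha$. Then $Pm = 0$
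if and only if $h$ divides $\sum_b g_{ab} m_b$ for every $a$. Reducing
modulo $h$ turns this into an integer linear system in $n$ unknowns. By
Mignotte's bound on factors, the usual bounds for pseudo-division, and
Cramer's rule, the system and a nonzero solution, if there is one, have
bit length at most $\tau 2^{\poly(s)}$.

Finally, eliminate quantifiers from
$\forall z \in X \, \bigvee_j |m_j \cdot z| \leq b$, where $b$ is free.
This formula holds for all large $b$. So it holds for any $b$ above the
roots of the nonzero output polynomials, and Cauchy's bound gives such
an integer of the required length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nexp:thm}]
Put the input in the form (\ref{standard:eq}), naming subterms so that
$X$ has a definition as in Lemma~\ref{cover:lemma}, with $s$ and $\tau$
polynomial in the length of the input. If $n = 0$, decide the resulting
existential sentence over the reals. Otherwise, apply the lemma. If no
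finite set of slabs covers $X$, accept. This is correct by
Proposition~\ref{slab:prop}, since every rational affine hyperplane lies
in a slab.

Suppose the slabs $|m_j \cdot z| \leq b$ cover $X$. We may take the
$m_j$ to be primitive. Then $\Tmix[\QQ]$ proves that any solution of
(\ref{standard:eq}) satisfies one of the equations $m_j \cdot z = c$,
where $c$ is an integer with $|c| \leq b$. Guess $j$ and $c$. By $n-1$
applications of the Euclidean algorithm, find a unimodular change of
coordinates that makes $m_j \cdot z$ the first coordinate. Substitute
$c$ for that coordinate, and repeat.

Each round removes an integer variable, preserves the bounds on degree
and on $s$, and multiplies $\tau$ by at most $2^{\poly(s)}$. There are
at most $s$ rounds. So all integers have bit length at most
$2^{\poly(s)}$, and the procedure runs in nondeterministic exponential
time.

The lower bound follows from two results on existential linear
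arithmetic over $\ZZ$ with divisibility. Its satisfiability problem is
NEXP-hard, by a recent preprint of Barros, Cadilhac, and P\'erez
\cite{bcp}. And there is a polynomial $q$ such that a satisfiable
formula of length $s$ has a solution bounded by $2^{2^{q(s)}}$
\cite{low}. Given such a formula, assert that its variables are in $Z$
and satisfy this bound, which is defined by $q(s)$ squarings. For each
atom $a \mid b$, add a variable $w$ and the conjunct
$a \neq 0 \rightarrow aw = b$, and replace the atom by
$(a = 0 \land b = 0) \lor (a \neq 0 \land Z(w))$. In a model of
$\Tmix[\QQ]$ the bounded variables are standard integers, and the
translated atoms have their intended truth values. So the new formula is
consistent if and only if the original one is satisfiable.
\end{proof}

\section{Avoiding case splits}
\label{splits:section}

We now return to the setting of \cite{af}. Let $\Tmult[F]$ be the theory
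of the reals in the language with $0, 1, \times, \div, <$ and the maps
$x \mapsto ax$ for $a \in F$, where $x \div 0 = 0$. Let
$T[F] = \Tadd[F] \cup \Tmult[F]$. Fix variables $x_1, \ldots, x_n$ with
$n \geq 1$, and again write $x_0$ for $1$. A \emph{comparison} is a
strict or weak inequality between $x_i$ and $a x_j$, with $a \in F$.

A problem $\Delta$ consists of finite sets $\Dadd$ and $\Dmult$ of
quantifier-free formulas in the two languages, and a finite set $\Dcomm$
of comparisons. A comparison is \emph{derivable} if it follows from
$\Dcomm$ and previously derived comparisons, either in
$\Tadd[F] \cup \Dadd$ or in $\Tmult[F] \cup \Dmult$. The theory $T[F]$
\emph{refutes $\Delta$ without case splits} if a contradiction is
derivable in finitely many such steps. Avigad and Friedman observed that
the derived comparisons can improve forever, and asked whether this kind
of refutability is decidable.

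\begin{theorem}
For $F = \QQ$ or $F = \AAA$, it is decidable whether $T[F]$ refutes
$\Delta$ without case splits.
\end{theorem}

\begin{proof}
The refutable problems can be enumerated, so it suffices to enumerate
the others. Since $\Tadd[F]$ and $\Tmult[F]$ are complete, a step is
valid in either one if and only if it is valid over the reals.

An \emph{atom} on a pair $i < j$ is an inequality $a x_i + b x_j > 0$ or
$a x_i + b x_j \geq 0$, where $(a,b) \in \RR^2$ is nonzero. Its
\emph{slope} is $a/b \in \RR \cup \{\infty\}$. Up to equivalence, the
comparisons are the atoms with slope in $F \cup \{\infty\}$, and we
identify them with these. We represent a contradiction by the atom
$-x_0 > 0$.

A \emph{table} is a set $\Theta$ of atoms such that, for each pair, the
coefficient vectors of the strict atoms are the nonzero points of a
convex cone in $\RR^2$, and likewise for the weak atoms. Such a set of
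points is described by two unit vectors and a bounded number of bits. So
the tables form a single semialgebraic family. An atom is a
\emph{consequence} of $\Theta$ if it follows over the reals from
finitely many members of $\Theta$, together with either $\Dadd$ or
$\Dmult$.

We claim that this relation is semialgebraic in the atom and the
parameters of the table. It suffices to see that a finite set of atoms
on one pair, viewed as inequalities in the plane, is equivalent to a
subset of size at most eight. The cone generated by their coefficient
vectors is generated by at most four of them. So four atoms, read
weakly, define the same closed cone as all of them do. Each strict atom
removes a face of that closed cone, and there are at most four faces.
This proves the claim.

Call a table \emph{good} if it contains $\Dcomm$, omits the
contradiction, and contains every comparison that is a consequence of
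it. A good table contains all derivable comparisons, by induction. So if
there is one, $\Delta$ is not refutable. Conversely, suppose $\Delta$ is
not refutable. On each pair, let $\Theta$ consist of the atoms that are
implied, as inequalities in the plane, by finitely many derivable
comparisons on that pair. This is a table. Any comparison that is a
consequence of $\Theta$ is derivable, and so $\Theta$ is good.

Let $E(\Theta)$ be the set of slopes of those consequences of $\Theta$
that are not in $\Theta$. The last condition on a good table says that
$E(\Theta)$ is disjoint from $F \cup \{\infty\}$. Since $E(\Theta)$ is a
finite union of points and intervals, and $F$ is dense, it must then be
finite. For each $q$, let $Y_q$ be the set of tuples
$((1,r_1), \ldots, (1,r_q))$ such that some table $\Theta$ contains
$\Dcomm$, omits the contradiction, and satisfies
$E(\Theta) \subseteq \{ r_1, \ldots, r_q \}$. This set is semialgebraic.
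A good table exists if and only if some $Y_q$ has a point with every
$r_i$ outside $F$. For each $q$, this can be decided by
Corollary~\ref{free:cor}.
\end{proof}

\section{Conclusions}
\label{conclusions:section}

When decision procedures share linear arithmetic, their exchange of
lemmas need not terminate. For admissible theories, there is nonetheless
a finite certificate whenever no exchange can succeed, namely a chain of
subspaces together with a semialgebraic set that contains a free
direction. This makes it possible to combine the full theory of real
closed fields with mixed linear arithmetic and retain a decision
procedure for universal statements.

The algorithms given here rely on quantifier elimination for the real
field, and we make no claim that they are practical. It would be
interesting to know whether cheap approximations to the local spans in
Lemma~\ref{cover:lemma} can guide the choice of branching directions in
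a solver. We have also left open the complexity of the separation
problem in Corollary~\ref{interpolant:cor}, and the question of which
other decidable extensions of linear integer arithmetic are admissible.

\end{document}
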